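# The Kesten–Stigum bound for three- and four-state Potts models on arbitrary trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sly proved that the Kesten–Stigum bound is the reconstruction threshold of the three-state Potts model on regular trees of large degree. We remove every assumption on the tree. For three states with second eigenvalue $\lambda\ge-1/6$, and four states with $\lambda\ge-1/100$, the information about the root at level $n$ is comparable to an explicit capacity, uniformly in the tree and in $n$. This decides reconstruction on every locally finite tree, including critical ones, and solves a problem of Mossel, Sly and Sohn.

## 1. Introduction

Let $T$ be a locally finite tree with root $o$ and levels $L_n=\{v:|v|=n\}$. Write $w\leftarrow v$ if $w$ is a child of $v$. The root spin $\sigma_o$ is uniform on $q$ colours, and spins pass independently along edges through the channel
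$$M_{ij}=\lambda\mathbf 1_{i=j}+(1-\lambda)/q .$$
Put
$$\chi_n=q\,\mathbb E\sum_i\big(\mathbb P(\sigma_o=i\mid\sigma_{L_n})-1/q\big)^2 .$$
This sequence is nonincreasing, and *reconstruction* means $\lim\chi_n>0$. The Kesten–Stigum (KS) bound gives reconstruction when $\operatorname{br}(T)\lambda^2>1$, where $\operatorname{br}$ is the branching number [KS, L, MP].

### Previous results

* For $q=2$, the KS bound is sharp on all trees [EKPS], and an $L^2$ capacity decides the critical case [PP].
* Sly [S] proved sharpness for $q=3$ on $d$-ary trees with $d$ sufficiently large, and non-sharpness for $q\ge5$.
* Mossel, Sly and Sohn [MSS, Theorem 1.12] proved sharpness for $q=3,4$ on Galton–Watson trees. They require a sufficiently large, unspecified mean, and exponential-moment and tightness hypotheses. They list the extension to general trees as an open problem.
* In 2026, OpenAI proved sharpness on all regular and Poisson trees for $q=3$ with either sign of $\lambda$ [O1], and for $q=4$ with $\lambda>0$ [O2]. For $q=4$ and $\lambda>0$ they also proved an $L^3$ capacity criterion on trees of bounded degree [O3].

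To my knowledge, the threshold on general trees was not known for $q=3$ with either sign of $\lambda$, or for $q=4$ with $\lambda<0$. The available bounds [MP, FK, GP] stop short of the KS bound.

### New results

Let $q\in\{3,4\}$, $\kappa=q-2$ and $\lambda\neq0$. A *unit flow to $L_n$* is a function $\theta\ge0$ with $\theta(o)=1$ and $\theta(v)=\sum_{w\leftarrow v}\theta(w)$ for $|v|<n$. Define
$$\operatorname{cap}_n=\Big(\min_\theta\sum_{|v|\le n}\theta(v)^{1+\kappa}\lambda^{-2\kappa|v|}\Big)^{-1/\kappa},$$
with $\operatorname{cap}_n=0$ if $L_n$ is empty.

**Theorem 1.** *Let $\lambda\ne0$, and suppose that*
$$q=3,\ -\tfrac16\le\lambda<1,\qquad\text{or}\qquad q=4,\ -\tfrac1{100}\le\lambda<1 .$$
*There are $c,C>0$, depending only on $q$ and $\lambda$, such that for every $T$ and $n$,*
$$c\operatorname{cap}_n\le\chi_n\le C\operatorname{cap}_n .$$
*In particular, reconstruction holds if and only if some unit flow to infinity has $\sum_v\theta(v)^{1+\kappa}\lambda^{-2\kappa|v|}<\infty$.*

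**Corollary 2.** *Let $q,\lambda$ be as in Theorem 1.*

1. *On every infinite locally finite tree, reconstruction holds if $\operatorname{br}(T)\lambda^2>1$ and fails if $\operatorname{br}(T)\lambda^2<1$.*
2. *On a Galton–Watson tree with any offspring law of mean $d\le\lambda^{-2}$, we have $\mathbb E\chi_n\le C(n+1)^{-1/\kappa}$. Hence reconstruction fails almost surely.*
3. *On a spherically symmetric tree, $\chi_n\asymp\big(\sum_{k\le n}(|L_k|\lambda^{2k})^{-\kappa}\big)^{-1/\kappa}$. On the $d$-ary tree with $d\lambda^2=1$, this is of order $1/n$ for $q=3$ and $1/\sqrt n$ for $q=4$.*

Thus the KS bound is sharp for both signs of $\lambda$ on every tree with branching number at least $36$ when $q=3$, and at least $10^4$ when $q=4$. This solves the problem of [MSS]. For $\lambda>0$ no restriction on the branching number is needed. For $q=4$ and $\lambda<0$, an explicit degree bound appears to be new even for regular trees.

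**Scope.** The proof of Theorem 1 is self-contained and uses no computer, with one exception. The upper bound for $q=4$, $\lambda>1/100$ (§4.3) quotes a computer-assisted inequality from [O2]. In that range our contribution is the removal of the degree bound in [O3]. We do not treat $q=3$, $\lambda<-1/6$, where [O1] covers regular and Poisson trees. For $q=4$ some restriction on negative $\lambda$ is necessary, since the KS bound is not sharp on the $24$-ary tree [MSS].

**Method and credit.** A general tree has no fixed-point equation, so we need inequalities for combining different branches. The $\chi^2$-information is not subadditive in general. We bound its excess using the symmetrized Kullback–Leibler information, whose additivity was used by Formentin and Külske [FK]. The comparison of recursions with capacities is due to [PP]. A strict saving when two branches are combined is also the basis of [O2, O3], and §4.4 adapts the noisy-boundary argument of [O3].

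## 2. Preliminaries

Write $\langle\cdot\rangle$ for the average over colours, and $\|u\|^2=\langle u^2\rangle$. Operations on vectors are coordinatewise. We encode a posterior as $f/q$, where $f=1+u$ and
$$u\in\Omega=\{u:\langle u\rangle=0,\ u\ge-1\}.$$
A *law* is a finitely supported, permutation-invariant probability measure on $\Omega$. It has mean zero. It is *positive* if $f>0$ on its support. For a function $\Psi$ on $\Omega$, write $\Psi(\mu)$ for its mean under $\mu$. Set
$$X=\langle u^2\rangle\in[0,q-1],\qquad Y=\langle u^3\rangle,\qquad S=\langle u\log(1+u)\rangle .$$

Bayes' rule gives two operations on laws.

* Passing through an edge replaces $\mu$ by $\lambda\mu$, the law of $\lambda u$. This is positive for our values of $\lambda$.
* Two conditionally independent observations, with laws $\mu$ and $\nu$ and with $\nu$ positive, combine to a law $\mu*\nu$. If $u\sim\mu$ and $u'\sim\nu$ are independent, then
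$$\Psi(\mu*\nu)=\mathbb E\big[N\,\Psi(ff'/N-1)\big],\qquad N=1+t,\quad t=\langle uu'\rangle. \tag{1}$$

Primes on functions of $u$ denote their values at $u'$. Products of positive laws are positive.

Fix $n$, and let $\mu_v$ be the posterior law of $\sigma_v$ given its descendants in $L_n$. For $|v|<n$, the law $\mu_v$ is the product of the laws $\lambda\mu_w$, $w\leftarrow v$. The empty product is the point mass at $0$. We have $\chi_n=X(\mu_o)$.

**Lemma 3.** *For positive laws, $S(\mu*\nu)=S(\mu)+S(\nu)$. Pointwise,*
$$S=\int_0^1\Big\langle\frac{u^2}{1+\tau u}\Big\rangle d\tau=X-\frac Y2+R,\qquad R=\int_0^1\Big\langle\frac{\tau^2u^4}{1+\tau u}\Big\rangle d\tau, \tag{2}$$
*and for $u\ne0$,*
$$R\ge\max\Big\{\frac{X^2}3,\ \frac{\langle u^4\rangle^2}{3\langle u^4\rangle+\frac94\langle u^5\rangle}\Big\}. \tag{3}$$

*Proof.* Since $\langle ff'-N\rangle=0$, formula (1) gives
$$S(\mu*\nu)=\mathbb E\langle(ff'-N)(\log f+\log f')\rangle .$$
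The mean of $ff'-N$ over $u'$ is $u$, and its mean over $u$ is $u'$. This proves additivity. Formula (2) is elementary.

Jensen's inequality for the density $3\tau^2$ gives $R\ge\langle u^4/(3+\frac94u)\rangle$. Both bounds in (3) follow by Cauchy–Schwarz, using $\langle3+\frac94u\rangle=3$ for the first. ∎

Let $C_v$ be the capacity of the subtree at $v$ down to $L_n$, with depths measured from $v$. By Hölder's inequality, the minimum of $\sum\theta_j^{1+\kappa}c_j^{-\kappa}$ over probability vectors $\theta$ is $(\sum c_j)^{-\kappa}$. Hence $C_v=1$ on $L_n$, and for $|v|<n$,
$$C_v=\varphi\Big(\lambda^2\sum_{w\leftarrow v}C_w\Big),\qquad\varphi(s)=\frac{s}{(1+s^\kappa)^{1/\kappa}}. \tag{4}$$
The function $\varphi$ is increasing and concave, and $C_o=\operatorname{cap}_n$.

**Lemma 4.** *Suppose $0\le F_v\le M$ for $|v|\le n$, and for some $c>0$,*
$$F_v+cF_v^{1+\kappa}\le\lambda^2\sum_{w\leftarrow v}F_w\qquad(|v|<n). \tag{5}$$
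*Then $F_o\le C\operatorname{cap}_n$, with $C$ depending only on $c$, $M$ and $\kappa$.*

*Proof.* Choose $\eta>0$ with $2\eta^\kappa\le c$ and $\eta M\le\frac12$, and put $z_v=\eta F_v$. Then
$$\varphi^{-1}(z_v)=z_v(1-z_v^\kappa)^{-1/\kappa}\le z_v(1+2z_v^\kappa)\le\lambda^2\sum_{w\leftarrow v}z_w .$$
Induction from $L_n$ using (4) gives $z_v\le C_v$. ∎

## 3. Three states

Write $u_j=2\operatorname{Re}(ze^{2\pi ij/3})$ for $j=0,1,2$, and put
$$a=|z|^2\le1,\qquad A=\operatorname{Re}z^3,\qquad\zeta=A/a,$$
with $\zeta=0$ at $z=0$. Then $\zeta^2\le a$, and
$$X=2a,\quad Y=2A,\quad\langle u^4\rangle=6a^2,\quad\langle u^5\rangle=10aA,\quad f_0f_1f_2=1-3a+2A\ge0 .$$
The main step is to show that the following functional is subadditive:
$$\Phi(\mu)=\max\{a(\mu),\tfrac49S(\mu)\}.$$

### 3.1 Combining two observations

Define
$$\alpha=a(1-a),\qquad h=a\Big[\tfrac12+2\zeta-\zeta^2+a\big(\zeta^2+\tfrac32\zeta-3\big)\Big].$$

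**Lemma 5.** *For positive laws,*
$$a(\mu)+a(\nu)-a(\mu*\nu)\ge\mathbb E\big[a^2a'^2+\alpha'h+\alpha h'\big].$$

*Proof.* Put $\beta=A-a^2$, $\gamma=a(a-A)$, and
$$Q=f_1f_2=1-a-(z+\bar z)+(z^2+\bar z^2)\ge0 .$$
By symmetry, $\mathbb Ez^k\bar z^l$ is real, and it vanishes unless $3\mid k-l$. Therefore
$$\mathbb EQ=\mathbb E(1-a),\qquad\mathbb E\,Qz=\mathbb E(\beta-\alpha),\qquad\mathbb E\,Qa=\mathbb E\alpha,$$
$$\mathbb E\,Qz^2=-\mathbb E\beta,\qquad\mathbb E\,Qaz=-\mathbb E\gamma,\qquad\mathbb E\,Qz^3=\mathbb E\,\alpha\zeta .$$
The first identity and (1) give $1-a(\mu*\nu)=\mathbb E[QQ'/N]$. Now $1/N\ge1-t+t^2-t^3$, and
$$t=2\operatorname{Re}z\bar z',\qquad t^2=2aa'+2\operatorname{Re}z^2\bar z'^2,\qquad t^3=3aa't+2\operatorname{Re}z^3\bar z'^3 .$$
So the left side of the lemma is at least the mean of
$$aa'-2(\alpha-\beta)(\alpha'-\beta')+2\alpha\alpha'+2\beta\beta'-6\gamma\gamma'-2\alpha\alpha'\zeta\zeta',$$
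which equals
$$aa'+2\alpha'\beta+2\alpha\beta'-6\gamma\gamma'-2\alpha\alpha'\zeta\zeta' .$$
From $A\le a$ and $1-3a+2A\ge0$ we get $0\le\gamma\le\alpha/2$. Hence $6\gamma\gamma'\le\frac32(\alpha'\gamma+\alpha\gamma')$. Also $2\zeta\zeta'\le\zeta^2+\zeta'^2$, and
$$aa'=a^2a'^2+\tfrac12\alpha'a(1+a)+\tfrac12\alpha a'(1+a').$$
The lemma follows because $h=\frac12a(1+a)+2\beta-\frac32\gamma-\alpha\zeta^2$. ∎

**Lemma 6.** *Pointwise, $h+\frac72\big(\frac12S-\frac98a\big)\ge a/400$.*

*Proof.* By (2) and (3), the left side is at least $aH$, where
$$H=\tfrac1{16}+\tfrac14\zeta-\zeta^2+a\psi,\qquad\psi=\zeta^2+\tfrac32\zeta-3+\tfrac72\max\Big\{\tfrac23,\frac1{1+5\zeta/4}\Big\}.$$
Here $1+5\zeta/4>0$, because the denominator in (3) is positive. We show $H\ge1/400$ in three cases, using $a\ge\zeta^2$.

*Case $\zeta=-r\le0$.* Since $1/(1-5r/4)\ge1+5r/4$, we have $\psi\ge\frac12+\frac{23}8r$. Thus
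$$H\ge\tfrac1{16}-\tfrac14r-\tfrac12r^2+\tfrac83r^3=\tfrac1{96}+\tfrac83\big(r-\tfrac14\big)^2\big(r+\tfrac5{16}\big).$$

*Case $0\le\zeta\le2/5$.* We have $(4+5\zeta)\psi\ge2-9\zeta+\frac{23}2\zeta^2+5\zeta^3$. This is positive, since the quadratic part has discriminant $81-92<0$. So $H\ge\frac1{16}+\frac14\zeta-\zeta^2$. This concave function has endpoint values $1/16$ and $1/400$.

*Case $\zeta=2/5+r$ with $r\ge0$.* Here $\psi\ge\zeta^2+\frac32\zeta-\frac23>0$. Expanding in $r$,
$$H\ge\tfrac1{16}+\tfrac14\zeta-\tfrac53\zeta^2+\tfrac32\zeta^3+\zeta^4\ge0.017-0.11r+r^2>0.01 .\qquad∎$$

**Proposition 7.** *Let $\mu,\nu$ be positive, with $\Phi(\mu)\le b$ and $\Phi(\nu)\le b'$. Then*
$$a(\mu*\nu)\le b+b'-\frac{bb'}{400(1+b+b')}.$$
*In particular, $\Phi(\mu*\nu)\le\Phi(\mu)+\Phi(\nu)$.*

*Proof.* Put $x=a(\mu)$, $y=a(\nu)$, $\delta=b-x\ge0$ and $\delta'=b'-y\ge0$. Since $\frac12S(\mu)-\frac98x\le\frac98\delta$, Lemma 6 gives
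$$h(\mu)\ge\frac{x}{400}-\frac{63}{16}\delta,$$
and likewise for $\nu$. We have $0\le\alpha\le\frac14$, and
$$a^2a'^2+\alpha'a+\alpha a'=aa'\big(1+(1-a)(1-a')\big)\ge aa' .$$
Lemma 5 now gives
$$x+y-a(\mu*\nu)\ge\frac{xy}{400}-\frac{63}{64}(\delta+\delta').$$
Hence $b+b'-a(\mu*\nu)\ge(xy+\delta+\delta')/400$. The first claim follows from
$$bb'=xy+\delta b'+x\delta'\le(1+b+b')(xy+\delta+\delta').$$
The second follows from the first and the additivity of $S$. ∎

### 3.2 The upper bound

Put $\lambda_+=\max(\lambda,0)$ and $B=1/(1-\lambda_+)$.

**Lemma 8.** *Let $-1/6\le\lambda<1$. Every law satisfies $\Phi(\lambda\mu)\le\lambda^2B$. If $\mu$ is positive, then*
$$\Phi(\lambda\mu)\le\lambda^2\big[\lambda_+\Phi(\mu)+(1-\lambda_+)a(\mu)\big].$$

*Proof.* Always $a(\lambda\mu)=\lambda^2a(\mu)$.

Suppose $\lambda>0$. By (2), $S(\lambda u)/\lambda^2=\int_0^1\langle u^2/(1+\tau\lambda u)\rangle d\tau$. This is at most $2aB$. It is convex in $\lambda$, so it is also at most $\lambda S(u)+2(1-\lambda)a$. Both claims follow.

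Suppose $\lambda<0$. A point of $\lambda\Omega$ has $|z|\le1/6$ and coordinates at least $-1/3$. At such a point (2) gives $R\le3a^2$, and so
$$S\le2a+|A|+3a^2\le\big(2+\tfrac16+\tfrac1{12}\big)a=\tfrac94a .$$
Thus $\Phi(\lambda\mu)=\lambda^2a(\mu)$. ∎

Set $p_v=\Phi(\lambda\mu_v)/\lambda^2$, so that $a(\mu_v)\le p_v\le B$. Fix $v$ with $|v|<n$. For its children put
$$b_w=\lambda^2p_w,\qquad b=\sum_wb_w,\qquad P=\sum_{w<w'}b_wb_{w'} .$$
By considering a random partition, we can split the children into two groups whose sums of $b_w$ have product at least $P/2$. Apply subadditivity within each group, and Proposition 7 between the groups. This gives
$$\Phi(\mu_v)\le b,\qquad a(\mu_v)\le b-\frac P{800(1+b)} .$$
By Lemma 8, $p_v\le b-P/(800B(1+b))$.

Let $\varepsilon=1/(4800B^2)$. If $b\le2B$, then $p_v\le b-2\varepsilon P$, and therefore
$$p_v+\varepsilon p_v^2\le b-2\varepsilon P+\varepsilon b^2=\sum_w(b_w+\varepsilon b_w^2).$$
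If $b>2B$, the same bound holds because the left side is at most $2B$.

Hence $F_v=p_v+\varepsilon\lambda^2p_v^2\le2p_v$ satisfies (5) with $c=\varepsilon(1-\lambda^2)/4$ and $M=2B$. Lemma 4 gives $\chi_n\le2F_o\le C\operatorname{cap}_n$.

### 3.3 The lower bound

This is the linear-estimator argument of [EKPS]. Let $z$ encode the posterior of $\sigma_v$, and let $z_w$ encode its posterior given only the branch through $w$. Put $y_w=\lambda^2a(\mu_w)$ and $s=\sum y_w$.

Under the true joint law, $\mathbb Ez\bar z_w=y_w$ by the tower property. For $w\ne w'$, the weight $N$ in (1) gives
$$\mathbb E\operatorname{Re}z_w\bar z_{w'}=\tfrac12\mathbb E[(1+t)t]=y_wy_{w'} .$$
Cauchy–Schwarz applied to $z$ and $\sum z_w$ yields $a(\mu_v)\ge s/(1+s)=\varphi(s)$. By (4) and induction, $a(\mu_v)\ge C_v$. So $\chi_n\ge2\operatorname{cap}_n$.

## 4. Four states

For a law $\mu$, put
$$K(\mu)=\mathbb E_\mu X^2,\qquad U(\mu)=|Y(\mu)|+2K(\mu).$$
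In statements about two laws, $x=X(\mu)$ and $y=X(\nu)$.

### 4.1 The product formula

Expand a mean-zero vector $u$ in the three nontrivial characters of $\mathbb Z_2^2$, with coefficients $z_1,z_2,z_3$. Then
$$X=\sum z_i^2,\qquad Y=6z_1z_2z_3,\qquad\langle u^4\rangle-X^2=4\sum_{i<j}z_i^2z_j^2 .$$
Together with Cauchy–Schwarz applied to $Y=\langle u(u^2-X)\rangle$, these give
$$|Y|\le\tfrac2{\sqrt3}X^{3/2},\qquad Y^2/X\le\langle u^4\rangle-X^2\le\tfrac43X^2. \tag{6}$$
On $\Omega$ we thus have $|Y|\le2X$. We also have $Y\ge X^2-X$ there, because $\langle f^3\rangle\ge\langle f^2\rangle^2$.

Define
$$k=4X+Y(X-1)-2(\langle u^4\rangle-X^2).$$
We claim $|k|\le\frac92X$ on $\Omega$. By (6),
$$k\le4X+Y(X-1)-2Y^2/X\le4X+X(X-1)^2/8\le\tfrac92X .$$
If $X\le1$, then $k\ge(4-2-\frac83)X$. If $X\ge1$, then $Y\ge0$, so $k\ge4X-\frac83X^2\ge-4X$. This proves the claim.

For fixed $u$, the new point in (1) is $u+Lu'/N$, where $Lu'=f(u'-\langle fu'\rangle)$. The operator $L$ is symmetric and takes values in mean-zero vectors. Its quadratic form $\langle u'Lu'\rangle$ is the variance of $u'$ under $f/4$, which is at most $(\max u'-\min u')^2/4\le2\|u'\|^2$. Hence $\|Lu'\|\le2\|u'\|$.

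Let $e_i=4\mathbf 1_i-1$. Then $\langle e_iu\rangle=u_i$, $e_i^2=3+2e_i$, and $(Lu')_i=f_i\langle(e_i-u)u'\rangle$. For mean-zero vectors $g_1,g_2,g_3$, symmetry of $\nu$ gives
$$\mathbb E\prod_{j\le2}\langle g_ju'\rangle=\tfrac13\langle g_1g_2\rangle y,\qquad\mathbb E\prod_{j\le3}\langle g_ju'\rangle=\tfrac16\langle g_1g_2g_3\rangle Y(\nu). \tag{7}$$
Indeed, mixed moments of the coordinates depend only on which indices coincide. This determines both forms up to a constant, and taking $g_j=e_1$ fixes the constants.

Applying (7) with $u$ fixed gives
$$\begin{aligned}
\mathbb E\|Lu'\|^2&=\tfrac y3\langle f^2(3-2u+X)\rangle=\tfrac y3(3+X^2-2Y)\le\tfrac43y,\\
\mathbb E\,t\|Lu'\|^2&=\tfrac16Y(\nu)\langle f^2(2u-2u^2+2X+Y)\rangle=\tfrac16kY(\nu),\\
3\,\mathbb E\langle u(Lu')^2\rangle&=y\langle uf^2(3-2u+X)\rangle=ky .
\end{aligned} \tag{8}$$
The inequality uses $Y\ge X^2-X$.

Terms linear in $u'$ have mean zero, so (1) gives $X(\mu*\nu)=x+\mathbb E[\|Lu'\|^2/N]$. Substitute $1/N=1-t+t^2/N$. If $N\ge N_0>0$, we obtain
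$$X(\mu*\nu)=x+y-\tfrac y3\big(2Y(\mu)-K(\mu)\big)-\tfrac16k(\mu)Y(\nu)+E,\qquad0\le E\le\frac{4xK(\nu)}{3N_0}. \tag{9}$$
The bound on $E$ uses $\mathbb E[t^2X']=xK(\nu)/3$, which is (7) applied on each permutation orbit.

### 4.2 The upper bound for $|\lambda|\le1/100$

All decimals below are exact. Put
$$V(\mu)=|Y(\mu)|+K(\mu)/50 .$$
Then
$$V(\mu)\le2.06\,X(\mu),\qquad U(\lambda\mu)\le\lambda^2V(\mu)/100. \tag{10}$$
Call a law of the form $\nu=\lambda\tilde\mu$ a *branch*. For a branch,
$$\|u'\|\le\sqrt3/100,\qquad f'\ge0.97,\qquad|t|\le0.03,\qquad U(\nu)\le0.0206\,y .$$
By (2) and (6),
$$S(\nu)\le y+\tfrac12|Y(\nu)|+\frac{7K(\nu)}{9(0.97)}\le y+\tfrac12U(\nu). \tag{11}$$

**Lemma 9.** *If $\nu$ is a branch, then $V(\mu*\nu)\le V(\mu)+5.02\,xy+8U(\nu)$.*

*Proof.* By (1),
$$Y(\mu*\nu)-Y(\mu)=3\,\mathbb E\frac{\langle u(Lu')^2\rangle}N+\mathbb E\frac{\langle(Lu')^3\rangle}{N^2}.$$

Without its denominator, the first term is at most $4.5xy$ in absolute value, by (8). Since $|u_i|\le\sqrt3\|u\|$, we have $3|t|\max_i|u_i|\le0.09X$. Restoring the denominator therefore changes this term by at most $\frac{0.09}{0.97}\cdot\frac43xy\le0.125xy$.

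For fixed $u$, (7) gives $\mathbb E\langle(Lu')^3\rangle=p(u)Y(\nu)$, where $p$ does not depend on $\nu$. Take $\nu$ uniform on the $e_i$, for which $Y=6$ and $\|Le_i\|\le2\sqrt3$. Then (6) gives $|p|\le8$. Since $|N^{-2}-1|\le2.16|t|$, restoring the denominator changes the second term by at most the mean of
$$2.16\,|t|\cdot\tfrac{16}{\sqrt3}\|u'\|^3\le20\|u\|\|u'\|^4\le0.175\,(XX'+X'^2).$$
Altogether,
$$|Y(\mu*\nu)|\le|Y(\mu)|+4.8xy+8|Y(\nu)|+0.175K(\nu).$$

Next use $\|u+\xi\|^4\le X^2+4X\langle u\xi\rangle+8X\|\xi\|^2+3\|\xi\|^4$ with $\xi=Lu'/N$. By (1) and (8),
$$K(\mu*\nu)\le K(\mu)+\frac{32xy}{3(0.97)}+\frac{48K(\nu)}{0.97^3}\le K(\mu)+11xy+53K(\nu).$$
Combining the two estimates proves the lemma. ∎

Let $G(s)=s^3/(27+18s)$.

**Lemma 10.** *Let $\mu$ be a product of branches $\nu_j$. Put $s=\sum X(\nu_j)$ and $W=\sum U(\nu_j)$. If $s\le3.1$, then*
$$s-X(\mu)\ge G(s)-0.81\,sW,\qquad X(\mu)\le1.01\,s,\qquad V(\mu)\le2.54\,s^2+8W .$$

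*Proof.* For $0\le s\le3.1$, differentiation gives
$$\frac{s^2}9-G'-\Big(\frac43+\frac{2s}9\Big)G=\frac{s^3(4+\frac23s-\frac49s^2)}{9(3+2s)^2}\ge0,\qquad G''=\frac{2s(27+18s+4s^2)}{9(3+2s)^3}\le\frac{2s}9. \tag{12}$$

We prove the first claim by induction, starting from the empty product. Put $\delta=s-x$. By additivity and (11), $S(\mu)\le s+W/2$. By (2), (3) and $K(\mu)\ge x^2$,
$$2Y(\mu)-K(\mu)\ge\tfrac13K(\mu)-4(S(\mu)-x)\ge\tfrac13(s^2-2s\delta)-4\delta-2W .$$

Add a branch $\nu$ with $s+y\le3.1$, and write $U=U(\nu)$. The last two terms of (9) sum to at most $\frac34xU=\frac34(s-\delta)U$. Hence the new value $\delta^+$ of $\delta$ satisfies
$$\delta^+\ge(1-\rho)\delta+\frac{ys^2}9-\frac23yW-\frac34sU,\qquad\rho=\Big(\frac43+\frac{2s}9\Big)y-\frac34U .$$
Since $y\le0.0003$ and $U\le0.0206y$, we have $0\le\rho\le1$. The induction hypothesis and (12) give
$$\delta^+\ge G(s)+yG'(s)-0.81sW-\tfrac23yW-\tfrac34sU .$$
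Also $y^2\le K(\nu)\le U/2$, so (12) gives
$$G(s+y)\le G(s)+yG'(s)+(s+y)U/18 .$$
As $\frac34+\frac1{18}<0.81$, we conclude that $\delta^+\ge G(s+y)-0.81(s+y)(W+U)$.

The first claim and $W\le0.0206s$ imply
$$X(\mu)\le s(1+0.017s-s^2/83)\le1.01s .$$
This also holds for every partial product. Summing Lemma 9 then gives $V(\mu)\le5.02(1.01)s^2/2+8W$, which proves the last claim. ∎

Define
$$F_v=X(\mu_v)+\frac{V(\mu_v)^2}{600\,X(\mu_v)},$$
with $0/0=0$. By (10), $X(\mu_v)\le F_v\le1.01X(\mu_v)\le3.03$. We verify (5) with $c=1/2500$.

Fix $v$ with $|v|<n$, and let $s,W$ be the sums for its branches $\lambda\mu_w$. Write $x=X(\mu_v)$ and $V=V(\mu_v)$. We may assume $x,s>0$. Put $r=100W/s$. By (10) and Cauchy–Schwarz,
$$\lambda^2\sum_{w\leftarrow v}F_w\ge s(1+r^2/600). \tag{13}$$
If $s>3.1$, then (5) follows from $F_v\le3.03$. So assume $s\le3.1$.

Lemma 10 and (10) give $V/s\le\min\{2.54s+0.08r,\ 2.1\}$. By convexity of the square,
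$$(V/s)^2\le\min\{7.02s^2,\ 4.41\}+0.08r^2. \tag{14}$$
Put $\gamma=V^2/(600xs)$, which lies in $[0,0.01]$. By Lemma 10,
$$F_v=s-(1-\gamma)(s-x)+\frac{V^2}{600s}\le s-0.99\,G(s)+0.0081s^2r+\frac{V^2}{600s}.$$
Subtract (13), and use (14) together with $0.0081sr-0.92r^2/600\le0.0107s^2$. This gives
$$F_v-\lambda^2\sum_{w\leftarrow v}F_w\le G(s)\big(J(s)-0.99\big),$$
where
$$J(s)=(27+18s)\big(0.0107+\min\{0.0117,\ 0.00735s^{-2}\}\big).$$

For $s\le0.8$, we have $J\le41.4\times0.0224<0.95$. On $[0.8,3.1]$, $J$ is at most the convex function $(27+18s)(0.0107+0.00735s^{-2})$, whose endpoint values are below $0.92$ and $0.95$. Hence
$$\lambda^2\sum_{w\leftarrow v}F_w-F_v\ge0.04\,G(s)\ge\frac{s^3}{2070}\ge\frac{F_v^3}{2500},$$
where the last step uses $F_v\le1.03s$. Lemma 4 gives $\chi_n\le F_o\le C\operatorname{cap}_n$.

### 4.3 The upper bound for $\lambda>1/100$

Only here do we use the following result, [O2, Proposition 3.2], in the form restated in [O3, §2].

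> For $q=4$ there is a class of laws that contains the fully revealing and the uninformative law, and is closed under products and under $\mu\mapsto\lambda\mu$ for $\lambda\in[0,1]$. For $\mu,\nu$ in this class,
> $$X(\mu*\nu)\le x+y-\tfrac1{1000}\big(yK(\mu)+xK(\nu)\big).$$

By Jensen's inequality, the right side is at most $x+y-xy(x+y)/1000$. Since $(x+y)^3=x^3+y^3+3xy(x+y)$, the functional $X(\mu)+X(\mu)^3/3000$ is subadditive on the class.

Put $x_v=X(\mu_v)$ and $F_v=x_v+\lambda^4x_v^3/3000$, so that $x_v\le F_v\le2x_v$. Subadditivity gives
$$F_v+(1-\lambda^4)\frac{x_v^3}{3000}\le\lambda^2\sum_{w\leftarrow v}F_w ,$$
and Lemma 4 applies.

### 4.4 The lower bound

Let $-1/3<\lambda<1$ with $\lambda\ne0$. Constants $C$ and $M$ below depend only on $\lambda$.

Let $\nu$ be supported on $\lambda\Omega$. On $\Omega\times\lambda\Omega$, $N$ is bounded away from $0$. So for $\Psi\in\{X,Y,X^2\}$ the function
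$$\Gamma(u,u')=N\Psi(ff'/N-1)-\Psi(u)-\Psi(u')$$
is smooth there. It vanishes if $u=0$ or $u'=0$.

Put $g(\tau,\tau')=\mathbb E\,\Gamma(\tau u,\tau'u')$ for $\tau,\tau'\in[0,1]$. Since both laws have mean zero, $g$ vanishes to second order on both axes. Taylor's formula gives
$$|\Psi(\mu*\nu)-\Psi(\mu)-\Psi(\nu)|=|g(1,1)|\le\sup|\partial_\tau^2\partial_{\tau'}^2g|\le Cxy. \tag{15}$$
Also, (9) gives $|X(\mu*\nu)-x-y|\le C(xU(\nu)+yU(\mu))$.

Now let $\mu$ be a product of laws $\nu_j$ on $\lambda\Omega$, with $s=\sum X(\nu_j)$ and $W=\sum U(\nu_j)$. By (15) and $X\le3$, every partial product has $X\le Cs$. Summing the two estimates over the factors gives
$$U(\mu)\le W+Cs^2,\qquad|X(\mu)-s|\le Cs(W+s^2). \tag{16}$$

We may assume $L_n\ne\emptyset$, and we delete all vertices with no descendant in $L_n$. For $0<\varepsilon\le1$, define targets
$$b_o=\varepsilon C_o,\qquad b_w=\frac{b_vC_w}{\lambda^2\sum_{w'\leftarrow v}C_{w'}}\quad(w\leftarrow v),$$
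and put $m_v=(b_v/C_v)^2$. The weights $\pi_w=\lambda^2b_w/b_v$ sum to $1$ over the children of $v$. By (4), $m_v=b_v^2+m_w$ for every child $w$. In particular $b_v^2\le m_v\le\varepsilon^2$ for all $v$.

Observe each spin $\sigma_v$, $v\in L_n$, through an additional independent Potts channel with parameter $\sqrt{b_v/3}$. Let $\hat\mu_v$ be the resulting posterior laws. By data processing, $\chi_n\ge X(\hat\mu_o)$. Put
$$r_v=U(\hat\mu_v)/b_v,\qquad d_v=|X(\hat\mu_v)/b_v-1| .$$
We claim that, for suitable $M$ and small $\varepsilon$,
$$d_v+r_v^2\le16\varepsilon+Mm_v\le\tfrac12. \tag{17}$$

On $L_n$ we have $d_v=0$ and $r_v\le4\sqrt{b_v}$, so the first inequality holds there.

Suppose (17) holds at the children of $v$. Then $s\le2b_v$ in (16). Put $\bar r=\sum\pi_wr_w$. Since $U(\lambda\mu)\le|\lambda|^3U(\mu)$, (16) gives
$$r_v\le|\lambda|\bar r+Cb_v,\qquad d_v\le\sum_w\pi_wd_w+Cb_v(\bar r+b_v).$$
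Because $|\lambda|<1$, there is $M$ such that for all $\bar r,b\ge0$,
$$(|\lambda|\bar r+Cb)^2+Cb(\bar r+b)\le\bar r^2+Mb^2 .$$
Hence
$$d_v+r_v^2\le\sum_w\pi_w(d_w+r_w^2)+Mb_v^2\le16\varepsilon+Mm_v .$$
The constant $M$ does not depend on $\varepsilon$. Choosing $\varepsilon$ with $16\varepsilon+M\varepsilon^2\le\frac12$ closes the induction. At the root, (17) gives $\chi_n\ge\frac\varepsilon2\operatorname{cap}_n$.

This proves the two-sided estimate of Theorem 1. For its last sentence, a finite-energy flow to infinity restricts to flows to $L_n$ of bounded energy. Conversely, if the minimal energies are bounded, a pointwise subsequential limit of minimizers is a unit flow to infinity, and it has finite energy by Fatou's lemma. ∎

## 5. Proof of Corollary 2

**(1)** We use the two standard descriptions of the branching number [L].

If $\operatorname{br}(T)\lambda^2<1$, there are finite cutsets $\Pi$ with $\sum_{v\in\Pi}\lambda^{2|v|}$ arbitrarily small. Since $\varphi(s)\le\min(s,1)$, recursion (4) bounds $\operatorname{cap}_n$ by this sum for all large $n$. So $\chi_n\to0$.

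If $\operatorname{br}(T)\lambda^2>1$, there is a unit flow to infinity with $\theta(v)\le Mb^{-|v|}$, for some $M<\infty$ and $b>\lambda^{-2}$. Its energy is at most $M^\kappa\sum_k(b\lambda^2)^{-\kappa k}<\infty$.

**(2)** By (4), concavity of $\varphi$ and $d\lambda^2\le1$,
$$\mathbb E\operatorname{cap}_{n+1}\le\varphi(\mathbb E\operatorname{cap}_n).$$
Since $\operatorname{cap}_0=1$ and $\varphi(s)^{-\kappa}=1+s^{-\kappa}$, we get $\mathbb E\operatorname{cap}_n\le(n+1)^{-1/\kappa}$. The constant in Theorem 1 does not depend on the tree, so the bound on $\mathbb E\chi_n$ follows. As $\chi_n$ is nonincreasing, it tends to $0$ almost surely.

**(3)** The flow $\theta(v)=1/|L_{|v|}|$ minimizes the energy of every level, by convexity. Substitute it in the definition of $\operatorname{cap}_n$. ∎

**Remark.** For $q=3$, a root with two observed children has
$$2\lambda^2-a(\mu_o)=\frac{\lambda^4(1+5\lambda)}{(1+\lambda)(1+2\lambda^2)} .$$
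So for $\lambda<-1/5$, two branches can carry more $\chi^2$-information than the sum of their parts. Extending §3 below $-1/5$ therefore requires a different functional.
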